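\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\kL}{\mathscr{L}}
\newcommand{\kM}{\mathscr{M}}
\newcommand{\kN}{\mathscr{N}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\mD}{\mathsf{D}}
\newcommand{\mS}{\mathsf{S}}
\newcommand{\mH}{\mathsf{H}}
\newcommand{\Aff}{\operatorname{Aff}}
\newcommand{\spec}{\operatorname{sp}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

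\title[A short proof of the Jordan-Chevalley-Dunford decomposition]{A short proof of the Jordan-Chevalley-Dunford decomposition in type $I$ Murray-von Neumann algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{47L60, 15A21, 46L10}

\begin{abstract}
Nayak and Shekhawat proved that an operator $A$ affiliated with a type $I$ finite von Neumann algebra splits in exactly one way into commuting $\fu$-scalar-type and $\m$-quasinilpotent parts, and that $|A^k|^{1/k}$ converges in the $\m$-topology. We give a short proof of both assertions, with no separability assumption. It rests on two facts about a complex matrix $T$, each proved here from first principles. First, an explicit Borel function of $T$ conjugates the diagonalizable part of $T$ to a normal matrix, so that neither triangularization nor measurable selection is needed. Second, the convergence of $|T^k|^{1/k}$ follows from compactness and two applications of the spectral radius formula.
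\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A complex square matrix is, in exactly one way, the sum of a diagonalizable matrix and a nilpotent matrix which commute. This is its Jordan-Chevalley decomposition. Dunford's theory of spectral operators (see \cite{Dunford}) carries it over to a class of operators in infinite dimensions, with scalar-type and quasinilpotent operators as the two summands.

In \cite[Theorem 7.3]{NS}, Nayak and Shekhawat obtained such a decomposition for every closed densely-defined operator $A$ affiliated with a type $I$ finite von Neumann algebra. One summand is \emph{$\fu$-scalar-type}: a possibly unbounded similarity makes it normal. The other, $N$, is \emph{$\m$-quasinilpotent}: $|N^k|^{1/k}$ tends to $0$ in the $\m$-topology, a form of local convergence in measure. They also showed that $|A^k|^{1/k}$ always converges in this topology. Their proof works with matrices of unbounded functions on a Stonean space. It starts from the triangularization theorem of Deckard and Pearcy (see \cite{DP}), divides the space according to the coincidences among the diagonal entries, and removes off-diagonal entries one at a time. Convergence is deduced from their theorem on spectral operators in \cite{NS-spectral}, and the homogeneous pieces are assembled by developing direct sums of affiliated operators. More recently, Karri has used triangular forms in \cite{Karri} to obtain norm convergence for bounded operators in separably acting type $I_n$ algebras.

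In this article, we reprove the theorem of Nayak and Shekhawat in full (see Theorem \ref{thm:main}) without any of these tools. Let $T$ be a matrix with spectral idempotents $P_\lambda$. In Lemma \ref{lem:borel}, we note that $(\sum_\lambda P_\lambda^*P_\lambda)^{1/2}$ conjugates the diagonalizable part of $T$ to a normal matrix. This formula involves no ordering of eigenvalues and no choice of eigenvectors, and for that reason it is easily seen to be a Borel function of $T$. In Proposition \ref{prop:limit}, we prove that $|T^k|^{1/k}$ converges by locating the limit points of its eigenvectors. Affiliated operators are measurable matrix-valued functions (see Proposition \ref{prop:model}), and the theorem follows on applying these two facts at each point. Beyond textbook material, we quote only the description of the algebra of affiliated operators as a completion, which is how its $\m$-topology is defined.

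Several of the ideas have a history. Azoff showed in \cite{Azoff}, by measurable choice, that Jordan forms can be found in a Borel manner, with applications to type $I_n$ algebras. Niemiec developed in \cite{Niemiec} a general calculus of Borel matrix functions for affiliated operators. Our strategy is of the same kind. The formula for the similarity is a finite version of the classical device for making commuting idempotents self-adjoint (see \cite{Wermer}; compare \cite[Lemma 2.1]{NS-Riesz}). The statement of Proposition \ref{prop:limit}, including the description of the limit, is due to Nayak (see \cite[Theorem 3.8]{Nayak-Yamamoto}, and \cite{HT}, \cite{NS-spectral} for extensions). The comparison of growth rates in our proof is in the spirit of the proof of the multiplicative ergodic theorem in \cite{Ruelle}, and of the work of Haagerup and Schultz in \cite{HS}. The function model in Proposition \ref{prop:model} is well known (cf.\ \cite{AAK}, \cite[Theorem 4.15]{Nayak-MvN}), and we include its proof for completeness.

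We close with two remarks which are not needed for the main theorem. Remark \ref{rem:stonean} recovers the decomposition over an arbitrary Stonean space, and Remark \ref{rem:II1} shows that the convergence assertion can fail in type $II_1$.

\section{Preliminaries}

In this section, we fix notation and recall the definitions which enter the statement of the theorem.

\subsection{Notations}
We give $\C^n$ its usual inner product and $M_n(\C)$ the operator norm, and we write $|T| := (T^*T)^{1/2}$. For $T \in M_n(\C)$ and $\lambda \in \C$, let $V_\lambda := \ker (T-\lambda I)^n$. Then $\C^n$ is the algebraic direct sum of the $V_\lambda$, and we let $P_\lambda$ be the idempotent onto $V_\lambda$ along the other summands. It commutes with $T$, and is zero unless $\lambda$ lies in the spectrum $\spec(T)$. The Jordan-Chevalley theorem says that
\[
\mD(T) := \sum_{\lambda} \lambda P_\lambda
\]
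is the only diagonalizable matrix which commutes with $T$ and differs from $T$ by a nilpotent matrix (see \cite[\S 6.8]{HK}).

\subsection{Murray-von Neumann algebras}\label{subsec:MvN}
Let $\kN$ be a finite von Neumann algebra. The closed densely-defined operators affiliated with $\kN$ form a $*$-algebra $\Aff(\kN)$, its \emph{Murray-von Neumann algebra}. The sum and product are the closures of the usual ones, and we write them simply as $A+B$ and $AB$. An element $A$ is normal if and only if $A^*A = AA^*$, and positive if and only if $A = B^*B$ for some $B \in \Aff(\kN)$.

For a normal tracial state $\tau$ on $\kN$ and $\varepsilon, \delta > 0$, let $O(\tau,\varepsilon,\delta)$ consist of those $A \in \kN$ for which some projection $E \in \kN$ satisfies
\[
\|AE\| \le \varepsilon \quad\text{and}\quad \tau(I-E) \le \delta .
\]
These sets are the basic neighbourhoods of $0$ for the \emph{$\m$-topology} on $\kN$. It makes $\kN$ a Hausdorff topological $*$-algebra whose completion is the $*$-algebra $\Aff(\kN)$ (see \cite[Theorems 3.12, 3.13, 4.3]{Nayak-MvN}, which build on \cite{Nelson}). The $\m$-topology on $\Aff(\kN)$ is the topology of this completion.

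\begin{definition}[see \cite{NS}]
The \emph{normalized power sequence} of $A \in \Aff(\kN)$ is $\{|A^k|^{1/k}\}_{k \in \N}$. If it tends to $0$ in the $\m$-topology, then $A$ is called \emph{$\m$-quasinilpotent}. If $SAS^{-1}$ is normal for some invertible element $S$ of $\Aff(\kN)$, then $A$ is called \emph{$\fu$-scalar-type}.
\end{definition}

\subsection{Type $I$ finite von Neumann algebras}
A type $I$ finite von Neumann algebra $\kM$ is a direct sum of matrix algebras over abelian von Neumann algebras (see \cite[Theorems 6.5.2, 6.6.5]{KR}). An abelian von Neumann algebra is in turn a direct sum of $L^\infty$-algebras of probability spaces (see \cite[\S 1.18]{Sakai}). Thus, up to $*$-isomorphism,
\begin{equation}\label{eqn:structure}
\kM = \bigoplus_{i \in \Lambda} L^\infty\big(\Omega_i, \mu_i; M_{n_i}(\C)\big)
\end{equation}
for some probability spaces $(\Omega_i,\mu_i)$ and positive integers $n_i$. The set $\Lambda$ may be uncountable, the $n_i$ may be unbounded, and the probability spaces need not be standard. Since $*$-isomorphisms are normal, they preserve the $\m$-topology.

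\section{Two results on complex matrices}

In this section, we establish the two facts on which the theorem rests. For $T \in M_n(\C)$, put
\[
\mS(T) := \Big( \sum_{\lambda} P_\lambda^* P_\lambda \Big)^{1/2}.
\]

\begin{lem}\label{lem:borel}
Let $n \in \N$.
\begin{enumerate}
\item[(i)] For every $T \in M_n(\C)$, the matrix $\mS(T)$ is invertible and $\mS(T)\mD(T)\mS(T)^{-1}$ is normal.
\item[(ii)] The mappings $\mD, \mS : M_n(\C) \to M_n(\C)$ are Borel.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Write $S = \mS(T)$. Since $\|Sx\|^2 = \sum_\lambda \|P_\lambda x\|^2$ and $x = \sum_\lambda P_\lambda x$, the matrix $S$ is invertible. From $S^2P_\lambda = P_\lambda^*P_\lambda$, we see that the commuting matrices
\[
SP_\lambda S^{-1} = S^{-1}P_\lambda^*P_\lambda S^{-1}
\]
are self-adjoint. Hence their linear combination $S\mD(T)S^{-1}$ is normal.

\medskip
\noindent (ii) Let $Z$ be the set of tuples $(T; \lambda_1,\ldots,\lambda_n; R_1,\ldots,R_n)$, with $T, R_j \in M_n(\C)$ and with distinct $\lambda_j \in \C$, such that
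\[
R_1 + \cdots + R_n = I \quad\text{and}\quad (T-\lambda_j I)^n R_j = 0 \ \text{ for all } j .
\]
As the intersection of an open and a closed subset of a Euclidean space, $Z$ is $\sigma$-compact. The projection $\pi : Z \to M_n(\C)$ to the first coordinate is onto: given $T$, take any $n$ distinct numbers which include its eigenvalues, and let $R_j = P_{\lambda_j}$.

For any tuple in $Z$ and any $x \in \C^n$, we have $x = \sum_j R_jx$ with $R_jx \in V_{\lambda_j}$. Therefore $R_j = P_{\lambda_j}$, and all the other $P_\lambda$ vanish. Thus
\[
\mD(T) = \sum_j \lambda_jR_j, \qquad \mS(T) = \Big(\sum_j R_j^*R_j\Big)^{1/2},
\]
so that $f \circ \pi$ is continuous on $Z$ for $f \in \{\mD,\mS\}$. For a closed set $C \subseteq M_n(\C)$, it follows that $f^{-1}(C) = \pi\big((f\circ\pi)^{-1}(C)\big)$ is $\sigma$-compact, and hence Borel.
\end{proof}

For $T \in M_n(\C)$ and $r \ge 0$, let
\[
K_r := \Big(\sum_{|\lambda| \le r} V_\lambda\Big) \cap \Big(\sum_{|\lambda| < r} V_\lambda\Big)^{\perp}.
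\]
The non-zero $K_r$ are the successive orthogonal differences in a finite chain of subspaces running from $\{0\}$ to $\C^n$, so $\C^n$ is their orthogonal direct sum. Let $\mH(T)$ be the positive matrix which acts on each $K_r$ as multiplication by $r$.

\begin{prop}\label{prop:limit}
For every $T \in M_n(\C)$, we have $|T^k|^{1/k} \to \mH(T)$ as $k \to \infty$.
\end{prop}

\begin{proof}
For each $k$, choose an orthonormal eigenbasis of $|T^k|^{1/k}$; the eigenvalues lie in $[0,\|T\|]$. By compactness, every subsequence has a further subsequence along which these $n$ vectors and their eigenvalues converge. It suffices to show that $|T^k|^{1/k} \to \mH(T)$ along the latter, and we take all limits along it.

Let $u_k \to u$ be one of the $n$ sequences of unit eigenvectors, with eigenvalues $r_k \to r$. Then
\[
|T^k|u_k = r_k^k\, u_k, \qquad \|T^ku_k\| = r_k^k .
\]
We claim that $u \in K_r$. For $\lambda \in \spec(T)$, let $T_\lambda$ be the restriction of $T$ to $V_\lambda$, so that $\spec(T_\lambda) = \{\lambda\}$.

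If $|\lambda| > r$, then $T_\lambda$ is invertible, and
\[
\|P_\lambda u_k\| = \|T_\lambda^{-k}P_\lambda T^ku_k\| \le \|P_\lambda\|\,\|T_\lambda^{-k}\|\,r_k^k \longrightarrow 0,
\]
because $\|T_\lambda^{-k}\|^{1/k}\,r_k \to r/|\lambda| < 1$ by the spectral radius formula. Thus $P_\lambda u = 0$.

If $|\lambda| < r$, then for every unit vector $x \in V_\lambda$ and all large $k$,
\[
|\langle u_k,x\rangle| = r_k^{-k}\,\big|\langle u_k,|T^k|x\rangle\big| \le r_k^{-k}\,\|T^kx\| \le r_k^{-k}\,\|T_\lambda^k\| \longrightarrow 0,
\]
because $\|T_\lambda^k\|^{1/k}/r_k \to |\lambda|/r < 1$. Thus $u \perp V_\lambda$.

This proves the claim. Consequently $|T^k|^{1/k}u \to ru = \mH(T)u$. Since the $n$ limit vectors $u$ form an orthonormal basis, the result follows.
\end{proof}

\section{Affiliated operators as measurable matrix-valued functions}

In this section, we describe $\Aff(\kM)$ for $\kM$ as in \eqref{eqn:structure}. Consider
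\[
L^0 := \prod_{i \in \Lambda} L^0\big(\Omega_i,\mu_i; M_{n_i}(\C)\big),
\]
where the $i^{\mathrm{th}}$ factor is the algebra of all measurable functions $\Omega_i \to M_{n_i}(\C)$, modulo null sets, with the topology of convergence in measure. Each factor is a complete Hausdorff topological $*$-algebra, and hence so is $L^0$ in the product topology.

We view elements of $L^0$ as functions on the disjoint union of the $\Omega_i$. The terms `measurable', `almost everywhere' and `in measure' then refer to each $\Omega_i$ separately. Since the $\mu_i$ are finite, a pointwise convergent sequence converges in $L^0$. In particular, truncation shows that $\kM$, the subalgebra of bounded functions, is dense in $L^0$.

\begin{prop}\label{prop:model}
The identity mapping of $\kM$ extends to an isomorphism of topological $*$-algebras $\Aff(\kM) \cong L^0$. Under it, the positive operators correspond to the functions which are positive almost everywhere, and $|A^k|^{1/k}$ corresponds to $\omega \mapsto |A(\omega)^k|^{1/k}$.
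\end{prop}

\begin{proof}
By the uniqueness of completions, the first assertion follows once we show that a net $(A_\alpha)$ in $\kM$ tends to $0$ in the $\m$-topology if and only if it does so in measure.

Consider the normal tracial state $\tau_i(A) := \frac{1}{n_i}\int_{\Omega_i} \tr A(\omega)\,d\mu_i(\omega)$. Let $A$ lie in $O(\tau_i,\varepsilon,\delta)$, with a projection $E$ as in \S\ref{subsec:MvN}. Since $\tr(I - E(\omega)) \ge 1$ wherever $E(\omega) \ne I$, we have
\[
\mu_i\{\omega : \|A(\omega)\| > \varepsilon\} \le \mu_i\{\omega : E(\omega) \ne I\} \le n_i\delta .
\]
Thus $\m$-convergence implies convergence in measure.

Conversely, let $A_\alpha \to 0$ in measure, and fix $\tau,\varepsilon,\delta$. Let $F_\alpha \in \kM$ be the central projection given by the indicator function of $\{\omega : \|A_\alpha(\omega)\| > \varepsilon\}$, so that $\|A_\alpha(I-F_\alpha)\| \le \varepsilon$. Let $\kM$ act on $\bigoplus_i L^2(\Omega_i,\mu_i;\C^{n_i})$. Then $\|F_\alpha f\|_2 \to 0$ for every bounded $f$ supported in a single $\Omega_i$, and such vectors span a dense subspace. Hence $F_\alpha \to 0$ strongly, and $\tau(F_\alpha) \to 0$ by normality. So $A_\alpha$ is eventually in $O(\tau,\varepsilon,\delta)$.

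In both algebras, the positive elements are those of the form $B^*B$, so they correspond. Finally, $|A^k|^{1/k}$ is positive and its $2k^{\mathrm{th}}$ power is $(A^k)^*A^k$. Its value at almost every $\omega$ is therefore the positive $2k^{\mathrm{th}}$ root of $(A(\omega)^k)^*A(\omega)^k$.
\end{proof}

\section{The Jordan-Chevalley-Dunford decomposition of affiliated operators}

In this section, we prove the main theorem and comment on its scope.

\begin{thm}[{Nayak and Shekhawat, \cite[Theorem 7.3]{NS}}]\label{thm:main}
Suppose that $\kM$ is a type $I$ finite von Neumann algebra and $A \in \Aff(\kM)$.
\begin{enumerate}
\item[(i)] Exactly one pair $D, N \in \Aff(\kM)$ satisfies $A = D+N$ and $DN = ND$ with $D$ $\fu$-scalar-type and $N$ $\m$-quasinilpotent.
\item[(ii)] The sequence $\{|A^k|^{1/k}\}_{k \in \N}$ has a limit in $\Aff(\kM)$ for the $\m$-topology, and the limit is positive.
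\end{enumerate}
\end{thm}

\begin{proof}
We identify $\Aff(\kM)$ with $L^0$ by Proposition \ref{prop:model}.

\medskip
\noindent (i) Define
\[
D(\omega) := \mD\big(A(\omega)\big), \qquad S(\omega) := \mS\big(A(\omega)\big), \qquad N := A-D .
\]
By Lemma \ref{lem:borel}, these functions and $\omega \mapsto S(\omega)^{-1}$ belong to $L^0$, and $SDS^{-1}$ is normal. Thus $D$ is $\fu$-scalar-type. The identity $DN = ND$ holds pointwise. On $\Omega_i$, we have $|N^k|^{1/k} = 0$ for all $k \ge n_i$, so $N$ is $\m$-quasinilpotent.

Let $D', N'$ be any pair with the stated properties. For almost every $\omega$, the matrix $D'(\omega)$ commutes with $A(\omega)$ and is similar to a normal matrix, hence diagonalizable. The spectral radius of $N'(\omega)$ is at most
\[
\|N'(\omega)^k\|^{1/k} = \big\|\,|N'(\omega)^k|^{1/k}\big\| \qquad (k \in \N).
\]
On each $\Omega_i$, the right-hand side tends to $0$ in measure, and so almost everywhere along a subsequence. Thus $N'(\omega)$ is nilpotent almost everywhere. Uniqueness of the decomposition for matrices now gives $D'(\omega) = \mD(A(\omega))$ almost everywhere, that is, $D' = D$ and $N' = N$.

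\medskip
\noindent (ii) By Proposition \ref{prop:limit}, $|A(\omega)^k|^{1/k} \to \mH(A(\omega))$ for every $\omega$. The limit function is positive, and it is measurable as a pointwise limit of measurable functions. Pointwise convergence implies convergence in $L^0$, which completes the proof.
\end{proof}

\begin{rem}\label{rem:stonean}
Let $X$ be a Stonean space and $\sN(X)$ its algebra of normal functions. The same method yields \cite[Theorem 5.8]{NS}: each $A \in M_n(\sN(X))$ is uniquely a commuting sum of a matrix diagonalizable over $\sN(X)$ and a nilpotent matrix. We use the standard identification of $\sN(X)$ with the algebra of complex Borel functions on $X$, modulo those which vanish off a meagre set (see \cite[\S 5.6]{KR}).

In the proof of Lemma \ref{lem:borel}-(ii), use $p \le n$ pairs $(\lambda_j,R_j)$ instead of $n$, and require that the $R_j$ be non-zero and the $\lambda_j$ increase lexicographically. The resulting set is still $\sigma$-compact, and $\pi$ maps it bijectively onto the set of matrices with exactly $p$ distinct eigenvalues. As before, the latter set is Borel, and $R_1,\ldots,R_p$ are Borel functions of $T$ on it. The block row $[R_1 \ \cdots \ R_p]$ has rank $n$. Let $\mathsf{W}(T)$ be its first invertible $n \times n$ submatrix, in a fixed ordering of the sets of $n$ columns. Then $\mathsf{W}$ is Borel, and $\mathsf{W}(T)^{-1}\mD(T)\mathsf{W}(T)$ is diagonal. Composing $\mD$ and $\mathsf{W}$ with $A$ gives existence, and uniqueness holds pointwise off a meagre set.
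\end{rem}

\begin{rem}\label{rem:II1}
For a bounded operator in a $II_1$ factor, the normalized power sequence converges strongly by \cite{HS}. For affiliated operators, however, Theorem \ref{thm:main}-(ii) does not extend to type $II_1$, contrary to Conjecture 2 in the June 2025 version of \cite{NS}.

Let $\nu$ be a probability measure on $[0,\infty)$ with infinite mean, and let $\xi_j$, $j \in \Z$, be the coordinate functions on $([0,\infty),\nu)^{\Z}$. The crossed product $\kL$ of the $L^\infty$-algebra of this space by the shift is a $II_1$ factor, and contains a unitary $U$ with $U^*\xi_jU = \xi_{j+1}$. For $A := Ue^{\xi_0} \in \Aff(\kL)$, we have $A^k = U^ke^{\xi_0+\cdots+\xi_{k-1}}$, and hence
\[
H_k := |A^k|^{1/k} = \exp\Big(\frac{\xi_0+\cdots+\xi_{k-1}}{k}\Big).
\]
By the strong law of large numbers, $H_k^{-1} \to 0$ almost everywhere, and thus in the $\m$-topology. If $\{H_k\}$ had an $\m$-limit, the joint continuity of multiplication would give $I = H_kH_k^{-1} \to 0$, which is impossible.
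\end{rem}

\end{document}
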